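\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lo}{L_{\mathrm{odd}}}
\newcommand{\Le}{L_{\mathrm{even}}}
\newcommand{\mo}{m_{\mathrm{odd}}}
\newcommand{\me}{m_{\mathrm{even}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Partition parity via modular equations]
{Partition parity in quadratic progressions\\ via classical modular equations}
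\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\equiv23\pmod{24}$ be positive and square-free. Ono and Swaminathan
proved that $p\!\left(\frac{Dm^2+1}{24}\right)$ takes each parity for
infinitely many $m$ prime to $6$, and they bounded the first occurrences.
We give a short proof, with smaller bounds, from the classical theory of
modular functions. The modular equations for $j$ show that a Lambert series
recording the parities is a rational function of a Hauptmodul modulo $2$.
A descent on one quadratic equation shows that this function is not a
polynomial. The gaps between squares then give infinitely many values of both
parities at once. No mock theta functions, theta lifts, integral models,
Serre--Tate theory, or Galois representations are needed.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The partition function $p(n)$ counts the nonincreasing sequences of positive
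integers with sum $n$. For instance, $p(5)=7$. Euler's identity
\[
 \sum_{n\geq0}p(n)q^n=\prod_{n\geq1}\frac1{1-q^n}
\]
ties these numbers to modular forms, and this tie accounts for Ramanujan's
congruences modulo $5$, $7$, and $11$.

No such regularity is expected modulo $2$. Parkin and Shanks \cite{PS}
conjectured that each parity occurs half of the time. After work of
Bella\"iche--Nicolas \cite{BN}, Bella\"iche--Green--Soundararajan \cite{BGS},
and Zheng \cite[Appendix~A]{OS}, Wang \cite{Wang1,Wang2} has shown that each
parity occurs for $\gg X^{4/5}/\log X$ of the integers $n\leq X$.

One may also ask whether both parities persist along a given polynomial
sequence. For arithmetic progressions this was Subbarao's conjecture, settled
by Ono \cite{Ono1996} and Radu \cite{Radu}. Ono \cite{Ono2010} proposed the
following quadratic case. Fix a square-free integer $1<D\equiv23\pmod{24}$,
and let $h=h(-D)$ be the class number of $\Q(\sqrt{-D})$. Call $m\geq1$
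\emph{admissible} if $(m,6)=1$, and for such $m$ put
\[
 A_D(m):=p\!\left(\frac{Dm^2+1}{24}\right).
\]
Ono and Swaminathan \cite[Theorem~1]{OS} proved that $A_D(m)$ takes each parity
infinitely often. We give a simpler proof of their theorem. Their statement
has $12h+2$ in place of both $2h+1$ and $4h+2$ below.

\begin{theorem}\label{thm:main}
The number $A_D(m)$ is odd for infinitely many admissible $m$, and it is even
for infinitely many admissible $m$. The least admissible integers $\mo$ and
$\me$ giving an odd and an even value satisfy
\[
 \mo\leq 2h+1\qquad\text{and}\qquad
 \me\leq(4h+2)\prod_{\ell\mid D}(\ell+1),
\]
where $\ell$ runs over primes.
\end{theorem}

The proof in \cite{OS} rests on three substantial theories. The twisted
Borcherds lift of a harmonic Maass form \cite{BO} gives a differential on
$X_0(6)$ that encodes the parities. The Deligne--Rapoport model and
Serre--Tate theory show that its poles survive modulo $2$, which yields one
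value of each parity. Finally, a theorem from \cite{Ono2010}, proved with Hecke
nilpotence and Galois representations, turns one value into infinitely many.

We use none of these. Apart from textbook facts about modular functions, we
quote only the number of $\Gamma_0(6)$-classes of quadratic forms and Sturm's
bound. To describe the argument, we define in $\F_2[[q]]$ the series
\begin{equation}\label{eq:defs}
 t:=\sum_{\substack{m\geq1\\(m,6)=1}}\frac{q^m}{1-q^m}
 \qquad\text{and}\qquad
 \Lo:=\sum_{\substack{m\geq1,\ (m,6)=1\\A_D(m)\text{ odd}}}\
 \sum_{\delta\mid D}\frac{q^{\delta m}}{1-q^{\delta m}}.
\end{equation}
The next theorem says that $\Lo$ is a rational function of $t$ whose poles do
not cancel.

\begin{theorem}\label{thm:rational}
There are a field $\F$ of characteristic $2$, distinct nonzero elements
$a_1,\dots,a_{2h}\in\F$, and $\lambda,\mu\in\F_2$ such that
\[
 \Lo=\lambda+\mu t+\sum_{i=1}^{2h}\frac{1+t}{1+a_it}.
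\]
\end{theorem}

Theorem~\ref{thm:main} follows quickly. If either parity occurred only finitely
often, then $\Lo$ would be integral over $\F(q)[t]$. This is a polynomial ring,
because $t$ is transcendental over $\F(q)$, and a rational function with a
finite pole is not integral over a polynomial ring.

\begin{remark}[Sources of the ideas]
The Lambert series, its comparison with an Eisenstein series, and the use of
Sturm's bound come from \cite{Ono2010}. The plan of showing that CM points stay
distinct modulo $2$ is that of \cite{OS}. Theorem~\ref{thm:rational} is not new
as a statement. Ono \cite[Proposition~3 and Lemmas~4--5]{Ono2026} recently
obtained a more precise version from the trace formulas of Lee and Zamorzaev
\cite{LZ} and Serre--Tate theory. He deduced the sharper bounds $\mo\leq h$
and, for prime $D$, $\me\leq2h+1$. That paper relies on \cite{OS} for infinitude
and for the even case in general.

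Our tools also have a history. The use of Hecke operators on $j^{1/3}$ in
Lemma~\ref{lem:parity} is taken from Wang \cite{Wang1}.
Lemma~\ref{lem:two-variable} is the Koike--Norton--Zagier identity with Hecke
operators applied (see \cite{Borcherds}). Restricting modular equations to a
diagonal goes back to Kronecker; see \cite{Zagier}, and see \cite{Ma} for
restrictions of Borcherds products in general. Products on $X_0(6)$ related to
ours appear in \cite{Rolen}. The descent in
Proposition~\ref{prop:separation} is an elementary counterpart of the
uniqueness of canonical lifts, and it is close in spirit to the study of CM
values as $2$-adic periodic points by Akkarapakam and Morton \cite{AM}.
Lemma~\ref{lem:transcendence} is a case of a theorem of Voloch \cite{Voloch}
(see also \cite{Thakur}). We prove what we need from each of these sources. Our
contribution is the elementary route to Theorem~\ref{thm:rational} and the
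integrality argument for infinitude.
\end{remark}

In Section~\ref{sec:product} we build from the $j$-function an infinite product
whose exponents record the parities. In Section~\ref{sec:descent} we reduce its
zeros and poles modulo $2$ and prove Theorem~\ref{thm:rational}. In
Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.

\section{The \texorpdfstring{$j$}{j}-function, infinite products, and
\texorpdfstring{$p(n)$}{p(n)}}\label{sec:product}

We write $q=e^{2\pi i\tau}$ for $\tau\in\HH$, $\Gamma=\mathrm{SL}_2(\Z)$, and
$\chi=\left(\frac{12}{\cdot}\right)$. Euler's pentagonal number theorem reads
\begin{equation}\label{eq:euler}
 \eta(\tau):=q^{1/24}\prod_{n\geq1}(1-q^n)=\sum_{r\geq1}\chi(r)q^{r^2/24}.
\end{equation}
The $\Gamma$-invariant holomorphic functions on $\HH$ with expansion in
$\Z((q))$ form the ring $\Z[j]$. Such a function is determined by its terms of
degree at most $0$, which can be prescribed freely, and the same holds modulo
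$2$. We let $\cM_n$ be the set of integral $2\times2$ matrices of determinant
$n$. For background on $j$, its cube root, and its modular equations, see
\cite[Sections~11--12]{Cox}.

\subsection{A polynomial in \texorpdfstring{$j$}{j}}

Put $n_0=(D+1)/24$, and define $\phi\in\Z[j]$ by
\[
 \phi=\sum_nC(n)q^n=\sum_{0\leq n<n_0}p(n)q^{n-n_0}+O(q).
\]
Thus $C(0)=0$, and $C(n)\geq0$ for $n<0$. Since $\phi=q^{-D/24}/\eta+O(1)$,
we have
\begin{equation}\label{eq:g}
 \eta\phi=:\sum_Ng(N)q^{N/24}=q^{-D/24}+O(q^{1/24}).
\end{equation}
The coefficients of square index carry the parities that we want.

\begin{lemma}\label{lem:parity}
For admissible $m$, we have
$g(m^2)\equiv\sum_{\delta\mid(D,m)}A_D(m/\delta)\pmod2$.
\end{lemma}

\begin{proof}
The function $\gamma:=j^{1/3}=E_4/\eta^8=\sum_N\alpha(N)q^{N/3}$ is invariant
under $\Gamma(3)$ and under $W=\smat0{-1}10$. Here $N\geq-1$ and
$N\equiv-1\pmod3$. Since $E_4\equiv1\pmod2$, we have
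\begin{equation}\label{eq:gamma}
 \gamma\equiv\frac1{\eta(8\tau)}=\sum_{n\geq0}p(n)q^{(24n-1)/3}\pmod2.
\end{equation}
The matrices $M=\smat{\delta}{3b}0k$ with $\delta k=D$ and $0\leq b<k$
represent $\Gamma\backslash\cM_D$. Summing over them, we put
\begin{equation}\label{eq:gammaD}
 \gamma_D:=\sum_M\gamma(M\tau)
 =\sum_{\delta k=D}k\sum_N\alpha(kN)q^{\delta N/3}
 =q^{-D/3}+D\alpha(D)q^{1/3}+\cdots.
\end{equation}
Each $M$ is congruent to $\pm\smat100{-1}$ modulo $3$. So when we write
$MW=BM'$ with $B\in\Gamma$ and $M'$ a representative, we have
$B\equiv\pm W\pmod3$, and $B$ fixes $\gamma$. Hence $W$ fixes $\gamma_D$. The
exponents in \eqref{eq:gammaD} lie in $\frac13+\Z$, so $\gamma\gamma_D$ is also
fixed by $\tau\mapsto\tau+1$. Therefore $\gamma\gamma_D\in\Z[j]$.

The constant term of $\gamma\gamma_D$ is the even number $(D+1)\alpha(D)$. Its
principal part is that of $q^{-D/3}\gamma$, which by \eqref{eq:gamma} agrees
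modulo $2$ with that of $\phi(8\tau)\equiv\phi^8$. It follows that
$\gamma\gamma_D\equiv\phi^8$, and so
\[
 \gamma_D\equiv\eta(8\tau)\phi(8\tau)=\sum_Ng(N)q^{N/3}\pmod2.
\]
As $D$ is square-free, the coefficient of $q^{m^2/3}$ in \eqref{eq:gammaD} is
$\sum_{\delta\mid(D,m)}(D/\delta)\,\alpha(Dm^2/\delta^2)$. Now apply
\eqref{eq:gamma}.
\end{proof}

\subsection{A product in two variables}

We next attach to $\phi$ a finite product of modular equations,
\[
 \Pi(z,w):=\prod_{n=1}^{n_0}\ \prod_{M\in\Gamma\backslash\cM_n}
 \bigl(j(z)-j(Mw)\bigr)^{C(-n)}.
\]
It is a polynomial in $j(z)$ and $j(w)$. Write $q_1=e^{2\pi iz}$ and
$q_2=e^{2\pi iw}$.

\begin{lemma}\label{lem:two-variable}
There is an integer $\rho$ such that, for small $|q_1|$ and $|q_2|$,
\[
 \Pi(z,w)=q_1^{-\rho}\prod_{k\geq1,\ l\in\Z}(1-q_1^kq_2^l)^{C(kl)}.
\]
\end{lemma}

\begin{proof}
The Hecke operators $F|T_n:=\sum_{M\in\Gamma\backslash\cM_n}F(M\tau)$ commute,
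and $J_n:=(j-744)|T_n$ is the polynomial in $j$ of the form $q^{-n}+O(q)$.
Thus $\phi=\sum_{n\geq1}C(-n)J_n$, and for $i\geq1$ we have
\begin{equation}\label{eq:hecke}
 \sum_{n\geq1}C(-n)\,J_i|T_n=\phi|T_i
 =\sum_{\delta k=i}k\sum_{l\in\Z}C(kl)q^{\delta l}.
\end{equation}
The coefficient of $q_1^i$ in $\log\bigl(q_1(j(z)-j(w))\bigr)$ is a polynomial
in $j(w)$. It has the form $-q_2^{-i}/i+O(q_2)$, because $q_1(j(z)-j(w))$ is
$1-q_1/q_2$ times an element of $1+q_1q_2\Z[[q_1,q_2]]$. Hence it equals
$-J_i(w)/i$. Replace $w$ by $Mw$ and sum over the factors of $\Pi$, whose
number we call $\rho$. When $|q_1|$ is small in terms of $q_2$,
\eqref{eq:hecke} gives
\[
 \log(q_1^\rho\,\Pi)=-\sum_{i\geq1}(\phi|T_i)(w)\frac{q_1^i}i
 =-\sum_{k\geq1,\ l\in\Z}C(kl)\sum_{\delta\geq1}\frac{(q_1^kq_2^l)^\delta}\delta.
\]
This is the logarithm of the asserted identity. The standard estimate
$|C(n)|\leq e^{O(\sqrt n)}$ shows that the product converges for all small
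$|q_1|$ and $|q_2|$, and the identity extends there by analytic continuation.
\end{proof}

\subsection{Restriction to \texorpdfstring{$X_0(6)$}{X0(6)}}

We will compare $\Pi$ along the curves $(6\tau,\tau)$ and $(3\tau,2\tau)$. One
identity computes both the divisor and the exponents of the quotient.

\begin{lemma}\label{lem:pentagonal}
For all integers $b$ and $s$, we have
\[
 \sum_{6k+l=b}C(kl-s)-\sum_{3k+2l=b}C(kl-s)=\chi(b)\,g(b^2-24s),
\]
where the sums are over $(k,l)\in\Z^2$.
\end{lemma}

\begin{proof}
Put $r=6k-l$ in the first sum and $r=3k-2l$ in the second. Then
$24kl=b^2-r^2$, and $r$ runs once through the class of $-b$, respectively
$5b$, modulo $12$. The left side is therefore the coefficient of
$q^{(b^2-24s)/24}$ in $(\vartheta_{-b}-\vartheta_{5b})\phi$, where
$\vartheta_b:=\sum_{r\equiv b\,(12)}q^{r^2/24}=\vartheta_{-b}$. If $(b,6)>1$,
then $5b\equiv\pm b\pmod{12}$ and $\vartheta_{-b}=\vartheta_{5b}$. Otherwise
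$\vartheta_{-b}-\vartheta_{5b}=\chi(b)\eta$ by \eqref{eq:euler}.
\end{proof}

Let $\cH_D$ be the set of roots in $\HH$ of the integral polynomials
\begin{equation}\label{eq:forms}
 6aX^2+bX+c\qquad\text{with}\qquad a>0,\quad b^2-24ac=-D.
\end{equation}
A root determines its triple $(a,b,c)$, and $b\equiv\pm1,\pm5\pmod{12}$. Each
of these four classes accounts for exactly $h$ orbits of $\Gamma_0(6)$
\cite[Section~I.1]{GKZ}, so $\cH_D$ consists of $4h$ orbits.

\begin{proposition}\label{prop:product}
There is a modular function $\Psi$ for $\Gamma_0(6)$ of the form
\[
 \Psi=\pm q^\kappa\prod_{m\geq1}(1-q^m)^{\chi(m)g(m^2)},\qquad\kappa\in\Z,
\]
which has order $\pm1$ at each point of $\cH_D$ and order $0$ elsewhere in
$\HH$.
\end{proposition}

\begin{proof}
The quotient $\Pi(6\sigma,\tau)/\Pi(3\sigma,2\tau)$ is a rational function on
$X_0(6)\times X_0(6)$. We will take $\Psi$ to be its restriction to the diagonal
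$\sigma=\tau$. Below, $(d,e)$ stands for $(6,1)$ or $(3,2)$.

We begin with the divisor. The function $j(z)-j(w)$ vanishes to order one along
each curve $z=Bw$ with $B\in\Gamma/\{\pm1\}$, and nowhere else. So the divisor
of $\Pi$ on $\HH^2$ is the sum of the curves $z=Mw$ with multiplicities
$C(-\det M)$, where $M=\smat{-l}{-c}ak$ runs up to sign over the integral
matrices of positive determinant. Locally, then, $\Pi$ is a nonvanishing
holomorphic function times the finitely many factors
\[
 (azw+kz+lw+c)^{C(kl-ac)},\qquad kl-ac<0,
\]
that vanish nearby. Put $(z,w)=(d\sigma,e\tau)$. On the diagonal the expression
in parentheses becomes
\[
 6a\tau^2+b\tau+c,\qquad b=dk+el.
\]
This vanishes identically only when $a=c=0$ and $dk=-el=6i$ for an integer
$i\neq0$. The factor is then $(6i(\sigma-\tau))^{C(-6i^2)}$ for both choices of
$(d,e)$, and it cancels from the quotient. Hence $\Psi$ is a well-defined
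nonzero modular function.

Any other polynomial $6a\tau^2+b\tau+c$ has a root in $\HH$ only if
$b^2-24ac<0$, and then we fix the sign of $M$ by requiring $a>0$. The condition
$kl-ac<0$ is automatic, since $24kl\leq b^2$. By Lemma~\ref{lem:pentagonal}
with $s=ac$, the total exponent of this polynomial in $\Psi$ is
$\chi(b)g(b^2-24ac)$. By \eqref{eq:g}, this is $\pm1$ if $b^2-24ac=-D$, and it
is $0$ otherwise.

We turn to the expansion. With $\tilde q=e^{2\pi i\sigma}$,
Lemma~\ref{lem:two-variable} expresses $\Pi(d\sigma,e\tau)$ as a power of
$\tilde q$ times the factors $(1-\tilde q^{\,dk}q^{el})^{C(kl)}$ with $k\geq1$.
Those with $dk+el=0$ again cancel from the quotient, and we set $\tilde q=q$ in
the rest. For the finitely many nontrivial factors with $dk+el<0$, we replace
$(k,l)$ by $(-k,-l)$, at the cost of a sign and a power of $q$. Since $C(0)=0$,
the exponent of $1-q^m$ is now the full sum $\sum_{dk+el=m}C(kl)$.
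Lemma~\ref{lem:pentagonal} with $s=0$ finishes the proof.
\end{proof}

\begin{example}
For $D=23$ we have $\phi=j-744$, and
\[
 \Psi=\frac{j(6\tau)-j(\tau)}{j(3\tau)-j(2\tau)}
 =q^{-3}(1-q)^{-1}(1-q^5)^{-196883}(1-q^7)^{-21296876}\cdots.
\]
The exponents have the parities of $p(1)=1$, $p(24)=1575$, and $p(47)=124754$.
\end{example}

\section{The modular equation at \texorpdfstring{$2$}{2} and separation of CM
values}\label{sec:descent}

In this section we locate the zeros and poles of $\Psi$ modulo $2$. We do so in
a single coordinate on $X_0(6)$, using only the relation between its values at
$\tau$ and $2\tau$.

\subsection{The Hauptmodul}

The curve $X_0(6)$ has genus $0$ and cusps $\infty$, $0$, $\frac12$,
$\frac13$. The function
\[
 u(\tau):=\frac{\eta(\tau)^5\eta(3\tau)}{\eta(2\tau)\eta(6\tau)^5}
 =q^{-1}-5+6q+4q^2-3q^3-12q^4-8q^5+\cdots
\]
is a Hauptmodul, with its pole at $\infty$ and its zero at the cusp $0$ (see
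\cite{Maier}). The transformation law of $\eta$ gives
\begin{equation}\label{eq:fricke}
 u\!\left(-\frac1{6\tau}\right)=\frac{72}{u(\tau)}.
\end{equation}
Its modular equation of degree $2$ is classical, and it is quickly verified.

\begin{lemma}\label{lem:modular-equation}
The functions $x=u(\tau)$ and $y=u(2\tau)$ satisfy
\begin{equation}\label{eq:modular}
 y(y-x^2-10x)=8x(x+9).
\end{equation}
Moreover, $u(\frac12)=-9$ and $u(\frac13)=-8$.
\end{lemma}

\begin{proof}
Both $x$ and $y$ have degree $2$ on $X_0(12)$. Away from $\infty$, therefore,
$y$ has no pole and $x$ has one simple pole. Both sides of \eqref{eq:modular}
expand as $8(q^{-2}-q^{-1}-8+2q+26q^2)+O(q^3)$. Their difference has at least
three zeros and at most two poles, counted with multiplicity, so it vanishes.
For the last assertion, let $\tau\to\frac12$, where $y\to0$, and
$\tau\to\frac16$, where $x\to\infty$.
\end{proof}

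The same equation identifies the series $t$ of \eqref{eq:defs}. Put
$\Theta:=q\frac d{dq}$.

\begin{lemma}\label{lem:t}
Modulo $2$, we have $\Theta u/u\equiv1+t$ and $1/u\equiv t$.
\end{lemma}

\begin{proof}
The exponent of $1-q^m$ in the product for $qu$ is $5$, $4$, $6$, or $0$
according as $(m,6)$ is $1$, $2$, $3$, or $6$. This gives the first congruence.
Since $u(2\tau)$ is a unit in $\Z((q))$, \eqref{eq:modular} gives
$u(2\tau)\equiv u^2+10u\pmod8$. Applying $\Theta$ and dividing by $2$, we obtain
\[
 (\Theta u)^2\equiv(\Theta u)(2\tau)\equiv(u+1)\Theta u\pmod2.
\]
Hence $\Theta u\equiv u+1$, and the second congruence follows from the first.
\end{proof}

\subsection{The descent}

Let $\cS:=u(\cH_D)$, a set of $4h$ nonzero complex numbers. Call $x\in\cS$ a
\emph{parent} of $y\in\cS$ if the pair $(x,y)$ satisfies \eqref{eq:modular}. The
next lemma contains all that we need to know about CM points.

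\begin{lemma}\label{lem:parent}
If $y\in\cS$, then $72/y\in\cS$, and $y$ has a parent.
\end{lemma}

\begin{proof}
Let $y=u(\tau)$, where $\tau$ belongs to the triple $(a,b,c)$ in
\eqref{eq:forms}. Then $-1/(6\tau)$ belongs to $(c,-b,a)$, so $72/y\in\cS$ by
\eqref{eq:fricke}. Replacing $\tau$ by $\tau-1$ fixes $y$ and changes $c$ to
$6a+b+c$. As $b$ is odd, we may assume that $c$ is even. Then $\tau/2$ belongs
to $(2a,b,c/2)$, and $u(\tau/2)$ is a parent of $y$.
\end{proof}

Extend the $2$-adic valuation of $\Q$ to a real-valued valuation $v$ of the
field $\Q(\cS)$, with $v(2)=1$, and let $\F$ be its residue field. Modulo $2$,
equation \eqref{eq:modular} says that a parent is a square root. Passing to
parents should therefore shrink valuations, and in a finite set this cannot go
on forever.

\begin{proposition}\label{prop:separation}
Exactly $2h$ elements of $\cS$ have valuation $0$, and the others have
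valuation $3$. Those of valuation $0$ have distinct images in $\F$.
\end{proposition}

\begin{proof}
Suppose that $y\in\cS$ has $v(y)\leq3/2$, and let $x$ be a parent. Then
$v(y+8)=v(y)$, and \eqref{eq:modular} can be written as
\[
 x(x+\xi)=\frac{y^2}{y+8},\qquad\text{where}\quad\xi=10-\frac8{y+8}.
\]
Here $v(\xi)=1$, and the right side has valuation $v(y)<2$. This forces
$v(x)<1$, and hence $v(x)=v(y)/2$. Repeating the step gives elements of $\cS$ of
valuation $v(y)/2^n$ for every $n$. Since $\cS$ is finite, $v(y)=0$. Now
$v(y)+v(72/y)=3$ for every $y\in\cS$, so one of these two valuations is $0$ and
the other is $3$. This proves the first assertion.

Suppose that the second fails. Choose distinct $y,y'\in\cS$ of valuation $0$
with $v(y-y')$ positive and as small as possible. Let $x,x'$ be parents, which
have valuation $0$ as we just saw. Subtracting the two equations of the form
$y=x^2+10x+8x(x+9)/y$ gives
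\[
 (y-y')\left(1+\frac{8x'(x'+9)}{yy'}\right)
 =(x-x')\left(x+x'+10+\frac{8(x+x'+9)}y\right).
\]
The left side has valuation $v(y-y')$. The two factors on the right are
integral and congruent modulo $2$, so both have positive valuation. Therefore
$0<v(x-x')<v(y-y')$, contrary to the choice of $y$ and $y'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rational}}

We compute $\Theta\Psi/\Psi$ modulo $2$ in two ways. The product in
Proposition~\ref{prop:product}, together with Lemma~\ref{lem:parity}, gives
\begin{equation}\label{eq:lambert}
 \frac{\Theta\Psi}\Psi\equiv\kappa+\sum_{(m,6)=1}\ \sum_{\delta\mid(D,m)}
 A_D(m/\delta)\frac{q^m}{1-q^m}\equiv\kappa+\Lo\pmod2.
\end{equation}
On the other hand, the divisor of $\Psi$ shows that it is a constant times
$\prod_y(u-y)^{e_y}$, where $y$ runs over $\cS\cup\{0,-8,-9\}$, the $e_y$ are
integers, and $e_y=\pm1$ for $y\in\cS$. Hence
\[
 \frac{\Theta\Psi}\Psi=\sum_ye_y\,\frac{\Theta u/u}{1-y/u}.
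\]
Every $y$ here has $v(y)\geq0$, and so has an image $\bar y\in\F$. By
Lemma~\ref{lem:t}, its term reduces to $e_y(1+t)/(1+\bar yt)$ in $\F[[q]]$. The
three cusp values and the elements of valuation $3$ have $\bar y\in\{0,1\}$, so
they contribute $0$, $1$, or $1+t$. By Proposition~\ref{prop:separation}, the
remaining $2h$ values have distinct nonzero images $a_1,\dots,a_{2h}$.
Comparison with \eqref{eq:lambert} proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Define $\Le$ as in \eqref{eq:defs}, but summing over the $m$ for which $A_D(m)$
is even. Then
\begin{equation}\label{eq:sum}
 \Lo+\Le=\sum_{\delta\mid D}t(q^\delta).
\end{equation}
Put $H(X):=\prod_i(1+a_iX)$. Theorem~\ref{thm:rational} gives a polynomial
$P\in\F[X]$ with
\begin{equation}\label{eq:PH}
 \Lo=\frac{P(t)}{H(t)},\qquad\deg H=2h,\qquad\deg P\leq2h+1,\qquad H\nmid P.
\end{equation}
Indeed, there are at least two $a_i$ and they are distinct, so some
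$a_i\neq1$, and then $P/H$ has a pole at $1/a_i$.

\subsection{Two properties of \texorpdfstring{$t$}{t}}

The first property holds because the gaps between squares grow.

\begin{lemma}\label{lem:transcendence}
The series $t$ is transcendental over $\F(q)$.
\end{lemma}

\begin{proof}
If $t$ were algebraic, then each $t(q^\delta)$ would be algebraic, and so would
\[
 \theta:=\sum_{\delta\mid6}t(q^\delta)
 =\sum_{\substack{m,n\geq1\\(mn,6)=1}}q^{mn}
 =\sum_{\substack{m\geq1\\(m,6)=1}}q^{m^2}.
\]
In the last step the terms $(m,n)$ and $(n,m)$ with $m\neq n$ cancel. The
powers $\theta^{4^i}$ would then be linearly dependent over $\F(q)$, say
\[
 0=\sum_{i=0}^Ic_i(q)\,\theta^{4^i}
 =\sum_{i=0}^I\ \sum_{(m,6)=1}c_i(q)\,q^{(2^im)^2},
\]
with $c_i\in\F[q]$ not all zero and all of degree less than some $B$. The
integers $2^im$ are distinct. When $2^im>B$, the square $(2^im)^2$ is at
distance more than $B$ from every other square, so the term
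$c_i(q)q^{(2^im)^2}$ shares no monomial with any other. Thus every $c_i$ is
zero, a contradiction.
\end{proof}

The second property is the usual integrality of modular equations.

\begin{lemma}\label{lem:integrality}
If $(\delta,6)=1$, then $t(q^\delta)$ is integral over $\F_2[t]$.
\end{lemma}

\begin{proof}
By transitivity of integrality, we may assume that $\delta=\ell\geq5$ is prime.
The Hauptmodul $f=1/u\in q+q^2\Z[[q]]$ reduces to $t$. Its only pole is the cusp
$0$, which consists of the rationals with denominator prime to $6$. The maps
$\tau\mapsto\ell\tau$ and $\tau\mapsto(\tau+b)/\ell$ preserve this set of
rationals and its complement, and $\Gamma_0(6)$ permutes the roots of
\[
 \bigl(X-f(\ell\tau)\bigr)\prod_{b=0}^{\ell-1}
 \left(X-f\!\left(\frac{\tau+b}\ell\right)\right).
\]
The coefficients of this polynomial are therefore modular functions for
$\Gamma_0(6)$ with no pole outside the cusp $0$, that is, polynomials in $f$.
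Their Fourier coefficients lie in $\Z[e^{2\pi i/\ell}]$ and are Galois
invariant, so these polynomials lie in $\Z[f]$. Put $X=f(\ell\tau)$ and reduce
modulo $2$.
\end{proof}

\subsection{Infinitely many values of each parity}

Suppose that one parity occurs only finitely often. Then $\Lo$ or $\Le$ is a
finite sum of rational functions of $q$. In either case, \eqref{eq:sum} and
Lemma~\ref{lem:integrality} show that $\Lo=P(t)/H(t)$ is integral over
$\F(q)[t]$. By Lemma~\ref{lem:transcendence}, this is a polynomial ring over a
field, and so it is integrally closed. Hence $H$ divides $P$ in $\F(q)[X]$, and
therefore in $\F[X]$. This contradicts \eqref{eq:PH}.

\subsection{The first occurrences}

By definition, $\Lo$ and $\Le$ have orders $\mo$ and $\me$ in $q$. Since
$t=q+\cdots$ and $H(0)=1$, \eqref{eq:PH} gives $\mo\leq\deg P\leq2h+1$.

For the even values we use Sturm's theorem \cite{Sturm}: if a form in
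$M_k(\Gamma_0(N))$ has integer coefficients and is nonzero modulo $2$, then its
reduction has order at most $k[\Gamma:\Gamma_0(N)]/12$. The series
\[
 H(t)\Le=P(t)+H(t)\sum_{\delta\mid D}t(q^\delta)
\]
has order $\me$, and it is a polynomial over $\F$ of total degree at most
$2h+1$ in the $t(q^\delta)$ with $\delta\mid D$. Apply to its coefficients an
$\F_2$-linear map $\F\to\F_2$ that sends $1$ to $1$. This gives such a
polynomial over $\F_2$, again of order $\me$.

The forms $2E_2(2\tau)-E_2(\tau)$ and $\Theta u/u$ lie in $M_2(\Gamma_0(6))$,
have integer coefficients, and reduce to $1$ and $1+t$. Hence $1$ and all of the
$t(q^\delta)$ are reductions of integral forms in $M_2(\Gamma_0(6D))$. After
homogenizing, our polynomial is the reduction of an integral form in
$M_{4h+2}(\Gamma_0(6D))$. Since
$[\Gamma:\Gamma_0(6D)]=12\prod_{\ell\mid D}(\ell+1)$, Sturm's theorem gives
\[
 \me\leq(4h+2)\prod_{\ell\mid D}(\ell+1).
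\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AM} S.~J. Akkarapakam and P.~Morton,
\emph{On Ramanujan's cubic continued fraction, II}, arXiv:2611.00886.

\bibitem{BGS} J.~Bella\"iche, B.~Green, and K.~Soundararajan,
\emph{Nonzero coefficients of half-integral weight modular forms mod $\ell$},
Res. Math. Sci. \textbf{5} (2018), Paper No.~6.

\bibitem{BN} J.~Bella\"iche and J.-L. Nicolas,
\emph{Parit\'e des coefficients de formes modulaires},
Ramanujan J. \textbf{40} (2016), 1--44.

\bibitem{Borcherds} R.~E. Borcherds,
\emph{Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products},
Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{BO} J.~H. Bruinier and K.~Ono,
\emph{Heegner divisors, $L$-functions and harmonic weak Maass forms},
Ann. of Math. (2) \textbf{172} (2010), 2135--2181.

\bibitem{Cox} D.~A. Cox,
\emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

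\bibitem{GKZ} B.~Gross, W.~Kohnen, and D.~Zagier,
\emph{Heegner points and derivatives of $L$-series. II},
Math. Ann. \textbf{278} (1987), 497--562.

\bibitem{LZ} P.-H. Lee and A.~Zamorzaev,
\emph{Parity of the partition function and traces of singular moduli},
Int. J. Number Theory \textbf{8} (2012), 395--409.

\bibitem{Ma} S.~Ma,
\emph{Quasi-pullback of Borcherds products}, arXiv:1801.08333.

\bibitem{Maier} R.~S. Maier,
\emph{On rationally parametrized modular equations},
J. Ramanujan Math. Soc. \textbf{24} (2009), 1--73.

\bibitem{Ono1996} K.~Ono,
\emph{Parity of the partition function in arithmetic progressions},
J. Reine Angew. Math. \textbf{472} (1996), 1--15.

\bibitem{Ono2010} K.~Ono,
\emph{Parity of the partition function},
Adv. Math. \textbf{225} (2010), 349--366.

\bibitem{Ono2026} K.~Ono,
\emph{Prescribing the parity of partition numbers}, arXiv:2612.23506.

\bibitem{OS} K.~Ono and A.~Swaminathan,
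\emph{Parity of the partition function in quadratic progressions},
with an appendix by Q.-Y. Zheng, arXiv:2509.09553.

\bibitem{PS} T.~R. Parkin and D.~Shanks,
\emph{On the distribution of parity in the partition function},
Math. Comp. \textbf{21} (1967), 466--480.

\bibitem{Radu} C.-S. Radu,
\emph{A proof of Subbarao's conjecture},
J. Reine Angew. Math. \textbf{672} (2012), 161--175.

\bibitem{Rolen} L.~Rolen,
\emph{Class polynomial obstructions to canonical congruences for the smallest
parts function}, arXiv:2610.27145.

\bibitem{Sturm} J.~Sturm,
\emph{On the congruence of modular forms}, Number theory (New York,
1984--1985), Lecture Notes in Math. 1240, Springer, 1987, 275--280.

\bibitem{Thakur} D.~S. Thakur,
\emph{Automata-style proof of Voloch's result on transcendence},
J. Number Theory \textbf{58} (1996), 60--63.

\bibitem{Voloch} J.~F. Voloch,
\emph{Transcendence of elliptic modular functions in characteristic $p$},
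J. Number Theory \textbf{58} (1996), 55--59.

\bibitem{Wang1} L.~Wang,
\emph{New lower bounds for even and odd values of the partition function},
arXiv:2611.10899.

\bibitem{Wang2} L.~Wang,
\emph{New lower bounds for the parity of multipartitions}, arXiv:2612.35520.

\bibitem{Zagier} D.~Zagier,
\emph{Traces of singular moduli}, Motives, polylogarithms and Hodge theory,
Part~I, International Press, 2002, 211--244.

\end{thebibliography}

\end{document}
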